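\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\newcommand{\tie}[1]{\mathbin{\mathop{\bowtie}\limits_{#1}}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sil}{{\mathbb S}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Nstar}{\N^*}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Tie-points in $\Nstar$]{A short proof of a theorem of Dow and
Shelah on tie-points in $\Nstar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
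A symmetric tie-point cuts a space into two homeomorphic closed halves
that meet only at that point. Dow and Shelah proved that, consistently,
halves of $\Nstar=\beta\N\setminus\N$ taken at two such points can be
glued into a space that is not a copy of $\Nstar$. This space is a
2-to-1 continuous image of $\Nstar$. We give a short, self-contained
proof in the same model. It uses no theorem on liftings or on the
triviality of homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a space $X$ is covered by closed sets $A$ and $B$, that
$A\cap B=\{x\}$, and that $x$ is isolated in neither set. Then $x$ is
called a \emph{tie-point} of $X$, witnessed by $A,B$. It is
\emph{symmetric} if, in addition, some homeomorphism of $A$ onto $B$
fixes $x$. Given compact spaces $A,A'$ with non-isolated points $x\in A$
and $y\in A'$, we write $A\tie{x=y}A'$ for their disjoint sum with $x$
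glued to $y$.

Our purpose is to give a new proof of the following results of Dow and
Shelah \cite{DS2}.

\begin{theorem}\label{main}
Consistently, there are symmetric tie-points $x$ and $y$ of $\Nstar$,
with witnesses $A,B$ and $A',B'$, for which $A\tie{x=y}A'$ and $\Nstar$
are not homeomorphic.
\end{theorem}

\begin{corollary}\label{twotoone}
Consistently, some exactly 2-to-1 continuous image of $\Nstar$ is not
homeomorphic to $\Nstar$.
\end{corollary}

Under CH there is no such image \cite{DT}. The plan of obtaining one
from two tie-points appears in \cite{DS1}. It is carried out in
\cite{DS2} by forcing over a model of PFA with the square of
Veli\v ckovi\'c's poset $\PP_2$ from \cite{Ve93}. That proof rests on a
rigidity theorem: in the extension, the sets on which an
autohomeomorphism of $\Nstar$ is trivial form a $P$-ideal that is ccc
over fin. This theorem draws on work of Shelah and Stepr\=ans
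\cite{SS94,St}; see \cite{Dow} for a later treatment of a single factor.
The proof also needs a specially constructed generic filter whose
associated poset is ccc and $\omega^\omega$-bounding.

We keep the model and dispense with both ingredients. A Silver-like
forcing colours the glued space, off the glued point, with two colours.
By reversing colours we show that a homeomorphism onto $\Nstar$ would
carry the two colour classes to a gap (Lemma \ref{key}). This is the new
step. We then freeze the gap and apply PFA.

The surrounding method is not new. Adding a set to which a map cannot be
extended, and then freezing the obstruction, is the strategy of
\cite{SS88,SS94}. From \cite{DS2} we take two ideas: to interleave the
two factors, and to use that an $\omega^\omega$-bounding poset adds no
pseudointersection to an ultrafilter. Groupwise Silver forcing is
considered in connection with automorphisms in \cite{FS}, and our
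control of finite changes is akin to the stabilization arguments for
definable liftings, as in \cite{Ve86}. The rest of this section adapts
known facts, with proofs.

Besides basic forcing, we quote only the following (see \cite{Ba}). PFA
is consistent relative to a supercompact cardinal, and it implies that
the pseudointersection number $\mathfrak p$ exceeds $\aleph_1$. Both
$\sigma$-closed and ccc posets are proper, and so is a finite iteration
of proper posets.

\medskip

Partition $\N=\{0,1,\dots\}$ into consecutive intervals $I_n$, called
\emph{blocks}, with $|I_{2n}|=|I_{2n+1}|=2^{n+1}$. For $j\in 2$, the set
$N_j=\bigcup_n I_{2n+j}$ is \emph{side} $j$. An \emph{edge} is a
two-element subset of a block, and $E_n$ is the set of edges contained
in $I_0\cup\dots\cup I_n$. A \emph{matching} is a set of pairwise
disjoint edges. A point is \emph{free} for a matching if it lies in none
of its edges.

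\begin{definition}
The poset $\PP$ consists of the matchings that have, on each side,
blocks with arbitrarily many free points. We put $q\le p$ if
$p\subseteq^* q$.

The poset $\Sil$ consists of all colourings $s\colon p\to 2$ with
$p\in\PP$. We put $t\le s$ if $s\subseteq t$, with no finite error
allowed. The free points of $s$ are those of $\dom s$.
\end{definition}

If matchings are read as partial involutions, then $\PP$ is
$\PP_2\times\PP_2$, with one factor for each side. By copying $p$ on
finitely many blocks, we see that
\begin{equation}\label{exact}
\text{if $q\le p$ in $\PP$, then $p\subseteq q'=^*q$ for some $q'\in\PP$.}
\end{equation}
The first lemma corresponds to \cite[2.1 and 2.2]{SS94}.

\begin{lemma}\label{bound}
If $\mathcal C\subseteq\Sil$ is centered and
$0<|\mathcal C|<\mathfrak p$, then there is $r\in\Sil$ with
$s\subseteq^* r$ for all $s\in\mathcal C$. Consequently $\PP$ is
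$\sigma$-closed.
\end{lemma}

\begin{proof}
Fix $j\in2$. For $s\in\mathcal C$ and $k\in\N$, consider the family of
all sets of at least $k$ free points of $s$ that lie within one block of
side $j$. Any finitely many of these countable families have infinite
intersection. So there is an infinite family $T_j$ of subsets of blocks
that is almost contained in each of them. Obtain $r$ from the coloured
matching $\bigcup\mathcal C$ by deleting every edge that meets a member
of $T_0\cup T_1$. Then $r\in\Sil$, and each $s\in\mathcal C$ has lost
only finitely many edges.

By \eqref{exact}, a descending $\omega$-sequence in $\PP$ may be assumed
to increase under inclusion. To bound it, give all its edges colour $0$
and apply the first part.
\end{proof}

In particular $\PP$ adds no reals. For a matching $p$, let $p^-$ and
$p^+$ be the sets of smaller and of larger endpoints of its edges. For
a $\PP$-generic filter $G$, put
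\[
U^-=\bigcup_{p\in G}(p^-)^*,\qquad U^+=\bigcup_{p\in G}(p^+)^* .
\]
The next proposition is Veli\v ckovi\'c's construction \cite{Ve93},
performed on each side.

\begin{proposition}\label{tiepoints}
In $V[G]$, the set $N_j^*\setminus(U^-\cup U^+)$ consists of one point
$x_j$. It is a symmetric tie-point of $N_j^*$, witnessed by
\[
A_j=(U^-\cap N_j^*)\cup\{x_j\},\qquad B_j=(U^+\cap N_j^*)\cup\{x_j\}.
\]
\end{proposition}

\begin{proof}
Since $G$ is directed, the open sets $U^-$ and $U^+$ are disjoint and,
by compactness, do not cover $N_j^*$. For the same reason, the
bijections $p^-\to p^+$ along the edges induce a single homeomorphism
$U^-\to U^+$. It respects the sides.

Let $p\in\PP$ and $Y\subseteq N_j$. After replacing $Y$ by
$N_j\setminus Y$ if necessary, there are blocks containing arbitrarily
many free points from $Y$. In each block of side $j$, pair off the free
points outside $Y$, using one free point from $Y$ if their number is
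odd. This is possible because blocks have even size. The result is a
condition below $p$ that covers $N_j\setminus Y$. By genericity, no
clopen set splits $N_j^*\setminus(U^-\cup U^+)$, so this set is a
singleton.

Now $A_j$ and $B_j$ are compact, so the homeomorphism of
$A_j\setminus\{x_j\}$ onto $B_j\setminus\{x_j\}$ extends by fixing
$x_j$. As $x_j$ is not isolated in $N_j^*$, it is isolated in neither
half.
\end{proof}

We turn to fusion in $\Sil$; compare \cite[2.4]{SS94}. Write $t\le_n s$
if $t\le s$ and $t\restriction E_n=s\restriction E_n$. An
\emph{$n$-completion} of $s$ is a colouring
$u\supseteq s\restriction E_n$ of a matching whose union is
$I_0\cup\dots\cup I_n$. There are finitely many of these, and the
conditions $s\cup u$ are predense below $s$.

A \emph{fusion sequence} consists of conditions $s_k$ and integers
$n_0<n_1<\cdots$ such that $n_k\equiv k\pmod 2$, the block $I_{n_k}$
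contains at least $k$ free points of $s_k$, and $s_{k+1}\le_{n_k}s_k$.
Once $s_k$ has been chosen, a suitable $n_k$ always exists. The union
$\bigcup_k s_k$ is a condition.

\begin{lemma}\label{fusion}
If $D\subseteq\Sil$ is open and dense below $s$, and $n\in\N$, then
there is $t\le_n s$ such that $t\cup u\in D$ for every $n$-completion
$u$ of $s$. Consequently $\Sil$ is proper and $\omega^\omega$-bounding.
\end{lemma}

\begin{proof}
Start with $t=s$ and treat the completions $u$ in turn. Choose
$r\le t\cup u$ in $D$ and add to $t$ the part of $r$ outside $E_n$. Now
$t\cup u=r$, and later steps keep $t\cup u$ in $D$ because $D$ is open.

Given $s_0$ and dense open sets $D_k$, use this to build a fusion
sequence in which $s_{k+1}\cup u\in D_k$ for every $n_k$-completion $u$
of $s_k$. Then each $D_k$ has a finite subset that is predense below
$\bigcup_k s_k$. If $D_k$ decides the $k$th value of a name for a member
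of $\omega^\omega$, this gives a ground model bound. If instead the
$D_k$ list the dense open sets in a countable elementary submodel
$M\ni s_0$, choose each $s_k$ in $M$. The finite predense sets then lie
in $M$, so the union is $M$-generic.
\end{proof}

The last preliminary is Kunen's lemma on freezing gaps (see \cite{Ba}).
Let $(a_\xi,b_\xi)$, for $\xi<\omega_1$, be pairs of subsets of $\N$
with $a_\xi\cap b_\xi=\emptyset$. A set $X$ \emph{separates} the pairs
if $a_\xi\subseteq^*X$ and $b_\xi\cap X=^*\emptyset$ for all $\xi$.
Indices $\xi,\eta$ \emph{clash} if
$(a_\xi\cap b_\eta)\cup(a_\eta\cap b_\xi)\neq\emptyset$.

\begin{lemma}\label{freeze}
\textup{(a)} If any two distinct indices clash, then no set separates
the pairs.

\textup{(b)} If both sequences are $\subseteq^*$-increasing and no set
separates the pairs, then some ccc poset adds an uncountable set of
pairwise clashing indices.
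\end{lemma}

\begin{proof}
(a) If $X$ separates, then two distinct indices have the same pair of
finite sets $(a_\xi\setminus X,\ b_\xi\cap X)$. These indices do not
clash.

(b) Order the finite sets of pairwise clashing indices by reverse
inclusion. Given uncountably many of them, pass to a $\Delta$-system
$\{\rho\cup\sigma_i:i<\omega_1\}$ with the $\sigma_i$ non-empty and
pairwise disjoint. Put $a^i=\bigcap_{\xi\in\sigma_i}a_\xi$ and
$b^i=\bigcap_{\xi\in\sigma_i}b_\xi$. These are almost equal to
$a_{\min\sigma_i}$ and $b_{\min\sigma_i}$, and the ordinals
$\min\sigma_i$ are cofinal in $\omega_1$. Since $\bigcup_i a^i$ does not
separate, some $a^i$ meets some $b^l$. Then $i\ne l$, and
$\rho\cup\sigma_i\cup\sigma_l$ is a condition. So the poset is ccc.

If the generic set were forced to be countable, the ccc would give it a
fixed bound below $\omega_1$. This is absurd, as every singleton is a
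condition. Restrict the poset below a condition that forces the generic
set to be uncountable.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{theorem}[PFA]\label{pfa}
If $G$ is $\PP$-generic, then in $V[G]$ the space
$A_0\tie{x_0=x_1}A_1$ is not homeomorphic to $\Nstar$.
\end{theorem}

Each $N_j^*$ is a copy of $\Nstar$, so Theorem \ref{main} follows from
this and Proposition \ref{tiepoints}. For Corollary \ref{twotoone}, map
$\Nstar=N_0^*\cup N_1^*$ onto the glued space by folding each $B_j$ onto
$A_j$ and identifying $x_0$ with $x_1$. Every fibre has two points.

Suppose that $\bar p\in\PP$ forces that there is a homeomorphism
$\varphi$ from the glued space onto $\Nstar$. From now on we force below
$\bar p$ in $\PP$, and below a fixed colouring of $\bar p$ in $\Sil$.
The glued space is the one-point compactification of $U^-$. So in $V[G]$
we may choose, for each $p\in G$, a set $F(p)\subseteq\N$ with
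$F(p)^*=\varphi[(p^-)^*]$. Each $F(p)$ belongs to $V$, and $G$ is closed
under taking subsets that belong to $V$. In $V[G]$ the following hold.
\begin{enumerate}
\item[(F1)] For $p,q\in G$, we have $F(p)\subseteq^*F(q)$ if and only if
$p\subseteq^*q$. Moreover, $F$ induces a Boolean isomorphism of
$\mathcal P(p)/\mathrm{fin}$ onto $\mathcal P(F(p))/\mathrm{fin}$.
\item[(F2)] For each $Y\subseteq\N$ in $V$, one of $Y$ and
$\N\setminus Y$ is almost contained in $F(p)$ for some $p\in G$.
\end{enumerate}
For (F2), take the set whose remainder misses the image of the glued
point, and use compactness. Fix a $\PP$-name $\dot F$ for $F$.

An $\Sil$-generic filter $K$ determines
\[
G=\{p\in\PP:(\exists s\in K)\ p\subseteq^*\dom s\}
\quad\text{and}\quad
e=\bigcup_{s\in K}s^{-1}(1).
\]
By \eqref{exact}, $G$ is $\PP$-generic, so it interprets $\dot F$. If
$p\in G$, then $p\cap e=^*p\cap s^{-1}(1)$ for some $s\in K$. Hence
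$p\cap e$ and $p\setminus e$ belong to $V$, and so to $G$.

\begin{lemma}\label{key}
In $V[K]$ there is no $X\subseteq\N$ such that
\begin{equation}\label{trace}
X\cap F(p)=^*F(p\cap e)\quad\text{for all }p\in G.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $s_0$ forces $\dot X$ to be such a set. Let $d\in V$ be a
set of edges with $d\cap\dom s_0=\emptyset$. Reversing the colours of
the edges in $d$ is an automorphism of $\Sil$ that fixes $s_0$ and
preserves domains. It takes a generic filter $K\ni s_0$ to a generic
filter $K_d\ni s_0$ with the same $G$, and hence the same $F$. Let $X$
and $X_d$ be the values of $\dot X$ under $K$ and $K_d$. Both satisfy
their versions of \eqref{trace}, so (F1) gives
\begin{equation}\label{flip}
(X\sd X_d)\cap F(p)=^*F(p\cap d)\quad\text{for all }p\in G.
\end{equation}

If $d$ is finite, then so is $X\sd X_d$. Otherwise, since $\Sil$ is
$\omega^\omega$-bounding, there is in $V$ a partition of $\N$ into
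finite intervals that all meet $X\sd X_d$. By (F2), some $F(p)$ almost
contains the union of the even-numbered intervals or the union of the
odd-numbered ones. The left side of \eqref{flip} is then infinite, while
the right side is finite.

In $V$, build a fusion sequence $(s_k,n_k)$ starting from $s_0$, and
integers $0=m_0<m_1<\cdots$, such that
\begin{enumerate}
\item[(i)] $s_{k+1}$ forces $X\sd X_c\subseteq[0,m_{k+1})$ for every
$c\subseteq E_{n_k}\setminus\dom s_0$;
\item[(ii)] $s_{k+1}\cup u$ decides $\dot X\cap[0,m_{k+1})$ for every
$n_k$-completion $u$ of $s_k$.
\end{enumerate}
Each step uses Lemma \ref{fusion} twice. First apply it to the
conditions that force a specific bound on the finitely many finite sets
in (i), and take $m_{k+1}>m_k$ above all the bounds obtained. Then apply
it to the conditions that decide $\dot X\cap[0,m_{k+1})$.

Extend $\bigcup_k s_k$ to $t\in\Sil$ by matching all free points outside
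the blocks $I_{n_k}$, with arbitrary colours. For $j\in2$, let $Y_j$ be
the union of the intervals $[m_k,m_{k+1})$ with $k\equiv j\pmod 2$. Take
a generic $K\ni t$. By (F2) there are $j\in2$ and $t'\le t$ in $K$ with
$Y_j\subseteq^*F(\dom t')$. Since $U^-\cap N_j^*$ is not compact in
$V[G]$, there is $t''\le t'$ in $K$ for which the set $d$ of edges of
$\dom t''\setminus\dom t'$ on side $j$ is infinite. Note that $d\in G$,
and that all its edges lie in blocks $I_{n_k}$ with $k\equiv j\pmod 2$.

We claim that $X\sd X_d\subseteq Y_j$. Fix $k\not\equiv j\pmod 2$ and
put $c=d\cap E_{n_k}$. The filters $K_c$ and $K_d$ contain
$s_{k+1}\cup u$ for the same $n_k$-completion $u$. So by (ii), $X_d$
agrees with $X_c$ below $m_{k+1}$. Since $d$ has no edge in $I_{n_k}$,
we have $c\subseteq E_{n_{k-1}}$, or $c=\emptyset$ if $k=0$. So by (i),
$X_c$ agrees with $X$ from $m_k$ on. Thus $X_d$ and $X$ agree on
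$[m_k,m_{k+1})$, which proves the claim.

Now \eqref{flip}, with $p=d$, yields
\[
F(d)\subseteq^*X\sd X_d\subseteq Y_j\subseteq^*F(\dom t').
\]
This contradicts (F1), because $d$ is infinite and disjoint from
$\dom t'$.
\end{proof}

It remains to turn Lemma \ref{key} into a contradiction in $V$. Call a
triple $(t,a,b)\in V$ \emph{good} if $t\in\Sil$, the sets
$a,b\subseteq\N$ are disjoint, $\dom t\le\bar p$, and
\[
\dom t\Vdash_{\PP}\ a\subseteq^*\dot F(t^{-1}(1))\ \text{ and }\
b\subseteq^*\dot F(t^{-1}(0)).
\]
We show that a proper poset adds
\begin{enumerate}
\item[$(*)$] a sequence of good triples $(t_\xi,a_\xi,b_\xi)$,
$\xi<\omega_1$, such that $\{t_\xi:\xi<\omega_1\}$ is centered and any
two distinct indices clash.
\end{enumerate}

First force with $\Sil$. In $V[K]$, every countable subset of $G$ has a
lower bound in $G$. Indeed, by properness it is covered by a countable
$C\subseteq\PP$ from $V$. As $\PP$ is $\sigma$-closed, some member of
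$G$ is, for each $p\in C$, either below $p$ or incompatible with $p$.

Next collapse $|G|$ to $\aleph_1$ with countable conditions. This adds
no countable sequences. We can therefore choose $s_\xi\in K$, for
$\xi<\omega_1$, whose domains are $\subseteq^*$-increasing and
$\subseteq^*$-cofinal in $G$. Put
\[
a_\xi=F(s_\xi^{-1}(1)),\qquad b_\xi=F(s_\xi^{-1}(0))\setminus a_\xi ,
\]
and choose $t_\xi\le s_\xi$ in $K$ whose domain decides these two values
of $\dot F$. By (F1), each triple $(t_\xi,a_\xi,b_\xi)$ is good, and the
$a_\xi$ and the $b_\xi$ are $\subseteq^*$-increasing. A set separating
these pairs would, for each $p\in G$, almost contain $F(p\cap e)$ and be
almost disjoint from $F(p\setminus e)$. It would lie in $V[K]$ and
satisfy \eqref{trace}, so there is no such set.

Finally, force with the ccc poset of Lemma \ref{freeze}(b) and
re-enumerate the indices that it selects. This gives $(*)$.

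The three-step iteration is proper. By PFA, there is in $V$ a filter on
it that decides every term of the sequence. Each requirement in $(*)$
concerns finitely many terms at a time, and any finitely many terms are
decided by a single condition of the filter. So the decided values form
a sequence in $V$ that satisfies $(*)$.

Work with this sequence in $V$. Since $\mathfrak p>\aleph_1$, Lemma
\ref{bound} provides $r\in\Sil$ with $t_\xi\subseteq^*r$ for all $\xi$.
Choose $q\le\dom r$ in $\PP$ and $X\subseteq\N$ such that $q$ forces
$\dot F(r^{-1}(1))=X$. By goodness and (F1), $a_\xi\subseteq^*X$ and
$b_\xi\cap X=^*\emptyset$ for every $\xi$. This contradicts Lemma
\ref{freeze}(a), and Theorem \ref{pfa} is proved. \qed

\section{Questions}

\begin{remark}
PFA enters only in the last two paragraphs of the proof. Lemma \ref{key}
holds over any ground model, but it does need both sides: whichever of
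$Y_0,Y_1$ is selected by (F2), there must be room for infinitely many
new edges in the corresponding blocks.
\end{remark}

For this reason the argument does not settle the following question of
Dow and Shelah \cite{DS2} about a single half.

\begin{question}
In the model of Theorem \ref{pfa}, is $A_0$ a copy of $\Nstar$?
\end{question}

\end{document}
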